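\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{summary}{Summary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Rieffel's Condition for the Field-Theoretic\\ Weyl Quantization of Measure Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honegger, Rieckers and Schlafer quantized the Fourier transforms of measures on an infinite dimensional pre-symplectic space. They obtained Rieffel's continuity condition when the form is non-degenerate and the measure is a norm limit of measures on finite dimensional subspaces, but in general only lower semicontinuity. We construct a strict deformation quantization for which Rieffel's condition holds on all Radon measures, also for degenerate forms. The only hypothesis is that the Weyl algebra has one continuous state, and on Fr\'echet spaces this hypothesis is necessary. The norms obey a dimension free Lipschitz estimate in $\hbar$ with optimal constant. On the original measure algebra we determine exactly which families of regular representations satisfy Rieffel's condition; injectivity of the quantization maps suffices. For the family of the largest continuous representations the condition holds on all Radon measures if the test function space has the approximation property, and we construct a separable Banach space on which it fails at $\hbar=0$.
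\end{abstract}

\section{Introduction}\label{s1}

Weyl quantization assigns to the Fourier transform $\wh\mu$ of a measure $\mu$ on a pre-symplectic space $(E,\sigma)$ the operator $\int d\mu(f)\,\Pi_\hbar(f)$, where $\Pi_\hbar$ realizes the Weyl relations with parameter $\hbar$. Honegger, Rieckers and Schlafer \cite{HRS} developed this prescription for infinite dimensional $E$ and possibly degenerate $\sigma$. They verified the conditions of Dirac and von Neumann. The third axiom of a strict quantization, Rieffel's condition that the operator norm be continuous in $\hbar$, was left open in general \cite[Section~6.3]{HRS}. That condition is the subject of this paper. We first explain the mechanism in finite dimensions.

\subsection{Comparison of norms in finite dimensions}\label{s1.1}

Let $E=\dR^{2d}$ carry its standard symplectic form, and let $W^\hbar$ be the Schr\"odinger representation. For distinct non-zero $\hbar,\hbar'$ the operators $W^\hbar(f)\otimes W^{\hbar'-\hbar}(f)$ satisfy the Weyl relations for $\hbar'$, so they form a multiple of $W^{\hbar'}$. Taking the vacuum expectation in the second factor gives
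\[
\Bigl\|\int d\mu(f)\,e^{-|\hbar-\hbar'|\,|f|^2/4}\,W^\hbar(f)\Bigr\|\le\Bigl\|\int d\mu(f)\,W^{\hbar'}(f)\Bigr\|.
\]
The Gaussian tends to $1$ as $\hbar'\to\hbar$, and the roles of $\hbar$ and $\hbar'$ can be exchanged. Hence the norm is continuous, with an estimate in which $d$ does not occur.

For a field theory this argument raises three questions. Does a Gaussian state exist? To what extent does the norm depend on the representation, once von Neumann's uniqueness theorem is lost? And is the limit at $\hbar=0$ the supremum norm of $\wh\mu$, although Bochner's theorem is lost as well?

\subsection{Overview of the results and of earlier work}\label{s1.2}

For a locally convex topology $\tau$ on $E$ we deal with three measure spaces
\[
\cM(E)\subseteq\cR(E)\subseteq M^\tau(E).
\]
The first, the algebra of \cite{HRS}, is the total variation closure of the measures on finite dimensional subspaces. The second consists of all complex Radon measures, the third of all complex Borel measures. The last two coincide for Souslin spaces, such as separable Fr\'echet spaces. The first excludes, for instance, all Gaussian measures with infinite dimensional support.

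For discrete measures, strict deformation quantization is due to Binz, Honegger and Rieckers \cite{BHR}. In finite dimensions, the continuity of the largest regular norm is covered by Rieffel's theory \cite{Rieffel}, whose deformations were extended to actions of Hilbert spaces by Weaver \cite{Weaver}. In \cite{HRS} Rieffel's condition is proved on $\cM(E)$ for non-degenerate $\sigma$. For degenerate $\sigma$, or on $M^\tau(E)$, the general result there is lower semicontinuity for so-called well-matched families with an invariance property. Van Nuland \cite{vN} strictly quantized the sums of cylindrical Schwartz functions on a space with a compatible complex structure. Recently Kanda \cite{Kanda} showed that on a separable, strongly symplectic Hilbert space with such a structure, and for fixed $\hbar$, the norm of an integrated Borel measure is the same in all continuous representations.

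Our results are the following.

In Section~\ref{s3} we show that a continuous Gaussian state exists as soon as any continuous state exists. If $E$ is a Fr\'echet space without such a state, then the twisted algebra $\cR(E)$ has no injective representation of any kind (Theorem~\ref{thm:exist}). Section~\ref{s4} compares the norms in different representations.

Section~\ref{s5} contains the main result, Theorem~\ref{thm:main}. Whenever there is a continuous state, there is a strict deformation quantization with
\[
\bigl|\,\|Q_\hbar(\wh\mu)\|-\|Q_{\hbar'}(\wh\mu)\|\,\bigr|\le\int_E d|\mu|(f)\,\bigl(1-e^{-|\hbar-\hbar'|s(f)^2/4}\bigr)
\]
for all $\mu\in\cR(E)$ and all $\hbar,\hbar'\in\dR$. Here $s$ is a Hilbert semi-norm dominating $\sigma$, and equality can occur. On $\cM(E)$, Theorem~\ref{thm:class} gives a necessary and sufficient condition for an arbitrary family of regular representations to satisfy Rieffel's condition. In particular, the invariance assumption of \cite{HRS} alone yields full continuity on $\cM(E)$, which solves the problem with which Section~6 of \cite{HRS} ends. One would expect the same on $\cR(E)$, at least for the family of the largest $\tau$-continuous representations. Theorem~\ref{thm:largest} shows that this is true under the approximation property and false in general.

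The tensor product argument of Subsection~\ref{s1.1} goes back to Bellissard \cite{Bellissard}. Gr\"ochenig, Romero and Speckbacher \cite{GRS} used it to prove Lipschitz estimates for a larger symbol class on $\dR^{2d}$, away from $\hbar=0$ and with constants depending on $d$. Gaussian comparison maps between different values of $\hbar$ also underlie Werner's classical limit \cite{Werner}. Further borrowed ideas are credited where they are used.

\section{Preliminary notions and results}\label{s2}

Throughout, $\sigma$ is an antisymmetric bilinear form on the real vector space $E$, with null space $\ker_\sigma$. By $\tau$ we denote a locally convex topology for which $\sigma$ is separately continuous, and by $E'=E'_\tau$ the dual space. All topologies are Hausdorff.

A \emph{Hilbert semi-norm} $s$ is one that comes from a positive symmetric bilinear form. It \emph{dominates} $\sigma$ if
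\[
|\sigma(f,g)|\le s(f)s(g),\qquad\forall\,f,g\in E.
\]
We write $\eta$ for the topology generated by all $\tau$-continuous Hilbert semi-norms. These include $|F(\cdot)|$ for $F\in E'$, so $E'_\eta=E'_\tau$. For pre-Hilbert spaces and for nuclear spaces $\eta=\tau$.

A locally convex space has the \emph{approximation property} if its identity is a limit of continuous finite rank operators, uniformly on compact sets. The space $(E,\eta)$ always has this property. Indeed, the Hilbert semi-norms form a directed family. Given one of them, $p$, and a compact set $K$, a $p$-orthogonal projection $P$ onto the span of a finite $\varepsilon$-net of $K$ (modulo $\ker p$) satisfies $p(f-Pf)\le\varepsilon$ on $K$.

\subsection{Weyl systems}\label{s2.1}

An \emph{$\hbar$-system} is a map $W$ from $E$ to the unitaries on a non-zero Hilbert space such that
\[
W(f)W(g)=e^{-\frac i2\hbar\sigma(f,g)}W(f+g),\qquad\forall\,f,g\in E.
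\]
These are the unital representations of the Weyl algebra $\cW(E,\hbar\sigma)$. A system is \emph{$\tau$-continuous} if it is strongly continuous on $(E,\tau)$, and \emph{regular} if it is strongly continuous on finite dimensional subspaces. A state $\omega$ is called $\tau$-continuous or regular if its GNS system $W_\omega$ is so. This is equivalent to the corresponding continuity of its characteristic function $C_\omega$ \cite[Sections~5.2, 5.3]{HRS}.

The pointwise tensor product of an $\hbar$-system and an $\hbar'$-system is an $(\hbar+\hbar')$-system. The conjugate $\overline W$ of an $\hbar$-system is a $(-\hbar)$-system. Each $F\in E'$ gives a $0$-system $e^{iF}$. We use the following standard fact, recalled in \cite[Section~5.2]{HRS}: if the Hilbert semi-norm $s$ dominates $\sigma$, then
\begin{equation}\label{eq:gauss}
G_\hbar(f):=e^{-|\hbar|s(f)^2/4}
\end{equation}
is the characteristic function of a state on $\cW(E,\hbar\sigma)$.

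For a $\tau$-continuous system $W$ and $\mu\in M^\tau(E)$, or for a regular $W$ and $\mu\in\cM(E)$, the weak integral $W(\mu):=\int_E d\mu(f)\,W(f)$ exists, and $\|W(\mu)\|\le\|\mu\|_1:=|\mu|(E)$. Let $U$ be a second such system, $\chi$ a unit vector, and $C(f)=(\chi|U(f)\chi)$. Compression to the vectors $\psi\otimes\chi$ gives
\begin{equation}\label{eq:compress}
\|W(C\mu)\|\le\|(W\otimes U)(\mu)\|.
\end{equation}

Let $\rho$ be a locally convex topology. Following \cite[Appendix~A]{HRS}, $W$ is \emph{partially $E'_\rho$-invariant} if there is a state $\omega$ such that all the states with characteristic functions $e^{iF}C_\omega$, $F\in E'_\rho$, are normal for $W$. Then every $e^{iF}W_\omega$ is contained in a multiple of $W$.

\subsection{Banach-$*$-algebras and Poisson algebras of Radon measures}\label{s2.2}

The Fourier transform of $\mu$ is $\wh\mu[F]=\int_E d\mu(f)\,e^{iF(f)}$, and $\|\wh\mu\|_0:=\sup_{F\in E'}|\wh\mu[F]|$. A Radon measure is determined by its Fourier transform. The product of two Radon measures extends uniquely to a Radon measure, for which Fubini's theorem holds \cite[Chapter~7]{Bogachev}. The compactly supported measures are $\|\cdot\|_1$-dense in $\cR(E)$. Hence for $\mu\in\cR(E)$ the map $F\mapsto e^{iF}\mu\in\cR(E)$ is continuous when $E'$ carries the topology of uniform convergence on compact sets. In general it is not weak$*$ continuous.

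Suppose that $|\sigma(f,g)|\le c\,\varsigma(f)\varsigma(g)$ for a continuous semi-norm $\varsigma$. Let $\mu\star_\hbar\nu$ and $\{\mu,\nu\}_0$ be the images, under the addition $E\times E\to E$, of
\[
e^{-\frac i2\hbar\sigma}\,(\mu\otimes\nu)\qquad\text{and}\qquad\sigma\cdot(\mu\otimes\nu),
\]
the latter for measures with a finite first $\varsigma$-moment. Put $\mu^*(\Lambda)=\overline{\mu(-\Lambda)}$. As in \cite[Section~3]{HRS}, the algebraic identities follow by integrating those for the point measures $\delta(f)$. Thus $(\cR(E),\star_\hbar)$ is a Banach-$*$-algebra, and $\mu\mapsto W(\mu)$ is a representation of it for every $\tau$-continuous $\hbar$-system $W$. The triangle inequality for $\varsigma$ shows that
\[
\cR^\infty_\varsigma(E):=\Bigl\{\mu\in\cR(E)\Bigm|\int_E d|\mu|\,\varsigma^m<\infty\ \text{for all }m\Bigr\}
\]
is a Poisson algebra which is closed under every $\star_\hbar$. It contains the Poisson algebra $\cM^\infty_\varsigma(E)=\cR^\infty_\varsigma(E)\cap\cM(E)$ of \cite{HRS}. A hat denotes the Fourier images of these algebras.

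\subsection{Quantization maps}\label{s2.3}

A family $\Pi=(\Pi_\hbar)_{\hbar\ne0}$ of $\hbar$-systems defines
\[
Q^\Pi_\hbar(\wh\mu):=\Pi_\hbar(\mu)\quad(\hbar\ne0),\qquad Q^\Pi_0(\wh\mu):=\wh\mu,
\]
where the norm at $\hbar=0$ is $\|\cdot\|_0$. These maps form a \emph{strict deformation quantization} of a Poisson algebra if they are injective, their images are $*$-algebras, and three conditions hold \cite[Section~2.1]{HRS}. \emph{Von Neumann's} and \emph{Dirac's conditions} require that
\[
Q_\hbar(A)Q_\hbar(B)-Q_\hbar(AB)\qquad\text{and}\qquad\tfrac i\hbar[Q_\hbar(A),Q_\hbar(B)]-Q_\hbar(\{A,B\})
\]
tend to zero in norm as $\hbar\to0$. \emph{Rieffel's condition} requires that $\hbar\mapsto\|Q_\hbar(A)\|$ be continuous on $\dR$.

For $A=\wh\mu$ and $B=\wh\nu$ the two displayed differences are bounded in norm by the $|\mu|\otimes|\nu|$-integrals of $|e^{-i\hbar\sigma/2}-1|$ and $|\frac2\hbar\sin(\hbar\sigma/2)-\sigma|$. These tend to zero by dominated convergence. So on $\wh\cR^\infty_\varsigma$ and $\wh\cM^\infty_\varsigma$ only injectivity and Rieffel's condition are at stake.

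A $\tau$-continuous family is \emph{well-matched} \cite[Section~6.3.2]{HRS} if $\Pi_\hbar$ is quasi-equivalent to $\Pi_1\circ T_\hbar$ for linear homeomorphisms $T_\hbar$ such that $\sigma(T_\hbar f,T_\hbar g)=\hbar\sigma(f,g)$, and $\hbar\mapsto T_\hbar f$ is continuous with limit $0$ at $\hbar=0$. We need this notion only for the counterexamples.

\section{Existence of continuous representations}\label{s3}

There are symplectic spaces without continuous states, see \cite{Robinson} and \cite[Section~5.2]{HRS}. We show that the absence of a Gaussian state is the only obstruction.

\begin{lemma}\label{lem:schur}
Let $B\subseteq E$ be balanced and absorbing. Suppose that a $1$-system $W$ has a unit vector $\psi$ with $\|W(f)\psi-\psi\|\le\frac14$ for all $f\in B$. Then $\sigma$ is dominated by a Hilbert semi-norm which is bounded on $B$.
\end{lemma}

\begin{proof}
For a kernel $k$ on $B\times B$ let $\gamma(k)$ be the infimum of $\sup\|a\|\cdot\sup\|b\|$ over all factorizations $k(f,g)=(a(f)|b(g))$ through a Hilbert space. Then $|k|\le\gamma(k)$, and $\gamma$ is invariant under transposition. Tensor products and direct sums show that $\gamma$ is submultiplicative for pointwise products and countably subadditive.

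Take $k(f,g)=(\psi|W(f)W(g)\psi)$. From
\[
k(f,g)-1=(W(-f)\psi-\psi\,|\,W(g)\psi)+(\psi\,|\,W(g)\psi-\psi)
\]
we get $\gamma(k-1)\le\frac12$. The logarithmic series therefore defines $l=\log k$ with $\gamma(l)\le\log2$. Put $\vartheta(f,g)=-i\,(l(g,f)-l(f,g))$, so that $\gamma(\vartheta)\le2\log2<\pi$. The Weyl relations give $k(g,f)=e^{i\sigma(f,g)}k(f,g)$, whence $\sigma-\vartheta$ takes values in $2\pi\dZ$. In particular $|\sigma|$ omits the value $\pi$ on $B\times B$. Since $B$ is balanced, $|\sigma|<\pi$ there, and so $\sigma=\vartheta$.

Taking real parts, we obtain $\sigma(f,g)=(a(f)|b(g))$ on $B\times B$ with bounded maps $a,b$ into a real Hilbert space. Replace $a$ by its projection onto the closed span of $b(B)$. If $\sum c_jf_j=0$ with $f_j\in B$, then $\sum c_ja(f_j)$ lies in this span and is orthogonal to it, so it vanishes. Thus $a$ extends linearly to $E$. Next replace $b$ by its projection onto the closed span of $a(B)$. It extends linearly for the same reason. Now put $s(f)^2=\|a(f)\|^2+\|b(f)\|^2$.
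\end{proof}

\begin{theorem}[Existence criterion]\label{thm:exist}
The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $\cW(E,\hbar\sigma)$ has a $\tau$-continuous state for some, and then for every, $\hbar\ne0$.
\item[\rm(b)] $\sigma$ is dominated by a $\tau$-continuous Hilbert semi-norm.
\end{enumerate}
They imply the next assertion, and are equivalent to it if $(E,\tau)$ is a Fr\'echet space:
\begin{enumerate}
\item[\rm(c)] $(\cR(E),\star_\hbar)$ has an injective Hilbert space representation for some $\hbar\ne0$.
\end{enumerate}
Moreover, a regular state exists for $\hbar\neq0$ if and only if some Hilbert semi-norm dominates $\sigma$.
\end{theorem}

On a Fr\'echet space $\sigma$ is automatically jointly continuous, so (c) is meaningful there.

\begin{proof}
By scaling and complex conjugation we may take $\hbar=1$. For a regular system $W$ and a unit vector $\psi$, the set
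\[
B=\{f\in E\mid\|W(tf)\psi-\psi\|\le\tfrac14\ \text{for }|t|\le1\}
\]
is balanced and absorbing. It is a neighbourhood of zero if $W$ is $\tau$-continuous. So Lemma~\ref{lem:schur} and the Gaussian states \eqref{eq:gauss} give (a)$\Leftrightarrow$(b) and the last assertion.

Assume (b), and let $W$ be the GNS system of $G_\hbar$. Then
\begin{equation}\label{eq:inj}
\sup_{F\in E'}\|W(e^{iF}\mu)\|\ge\|\wh{G_\hbar\mu}\|_0>0,\qquad 0\ne\mu\in\cR(E),
\end{equation}
because $G_\hbar$ has no zeros. Hence $\bigoplus_Fe^{iF}W$ is injective, which is (c).

Now let $E$ be a Fr\'echet space for which (b) fails. Choose defining semi-norms $p_1\le p_2\le\cdots$ with $|\sigma(f,g)|\le p_1(f)p_1(g)$, and put $B_k=\{p_k\le2^{-k}\}$. By Lemma~\ref{lem:schur}, no state on $\cW(E,\sigma)$ satisfies $\operatorname{Re}C_\omega\ge\frac{31}{32}$ on $B_k$. By compactness of the state space, the same is true for some finite subset of $B_k$. The minimax theorem gives a probability measure $\kappa_k$ on this subset with $\int d\kappa_k\operatorname{Re}C_\omega\le\frac{31}{32}$ for all states $\omega$. Put
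\[
\nu_k=\tfrac12\delta(0)+\tfrac14(\kappa_k+\kappa_k^*).
\]
Then $0\le\Psi(\nu_k)\le\frac{63}{64}$ in every representation $\Psi$ of $(\cR(E),\star_1)$.

Let $\mu_n$ be the image of the measure
\[
\exp\Bigl\{-\tfrac i2\sum_{n\le j<k}\sigma(f_j,f_k)\Bigr\}\prod_{k\ge n}d\nu_k(f_k)
\]
under $(f_k)\mapsto\sum_{k\ge n}f_k$. Both series converge uniformly on the compact product of the supports. So $\mu_n$ is a Radon measure, $\|\mu_n\|_1\le1$, and $\mu_n=\nu_n\star_1\mu_{n+1}$. Representations of a Banach-$*$-algebra are contractive. Therefore $\|\Psi(\mu_1)\|\le(63/64)^n$ for every $n$, that is, $\Psi(\mu_1)=0$. But the double sum has modulus at most $1$, so $\operatorname{Re}\mu_1(E)\ge\cos\frac12>0$. Thus (c) fails.
\end{proof}

\begin{example}
Let $E=\ell^p\oplus(\ell^p)'$, $1<p<\infty$, $p\ne2$, with the canonical symplectic form. Condition (b) would make $\ell^p$ isomorphic to a Hilbert space. Hence for each $\hbar\ne0$ some non-zero compactly supported measure is annihilated by every representation of $(\cR(E),\star_\hbar)$.
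\end{example}

\section{The $C^*$-norms of the integrated representations}\label{s4}

In this Section we assume the equivalent conditions (a) and (b) of Theorem~\ref{thm:exist} and fix a continuous Hilbert semi-norm $s$ dominating $\sigma$. For $\hbar\in\dR$ let $\Pi^\tau_\hbar$ be the largest $\tau$-continuous representation, the direct sum of the GNS systems of all $\tau$-continuous states. We put
\[
N^\tau_\hbar(\mu):=\|\Pi^\tau_\hbar(\mu)\|=\sup\{\|W(\mu)\|\mid W\text{ is a $\tau$-continuous $\hbar$-system}\}.
\]
Everything applies also with $\eta$ in place of $\tau$, since $s$ is $\eta$-continuous and a $\tau$-Radon measure restricts to an $\eta$-Radon measure.

\subsection{Variation of the deformation parameter}

\begin{proposition}[Gaussian comparison]\label{prop:gauss}
For all $\mu\in M^\tau(E)$ and $\hbar,\hbar'\in\dR$,
\[
|N^\tau_\hbar(\mu)-N^\tau_{\hbar'}(\mu)|\le\int_E d|\mu|\,(1-G_{\hbar'-\hbar}).
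\]
\end{proposition}

\begin{proof}
Let $W$ be a $\tau$-continuous $\hbar$-system, and let $U$ be the GNS system of $G:=G_{\hbar'-\hbar}$. Then $W\otimes U$ is a $\tau$-continuous $\hbar'$-system, and \eqref{eq:compress} gives
\[
\|W(\mu)\|\le\|W(G\mu)\|+\|(1-G)\mu\|_1\le N^\tau_{\hbar'}(\mu)+\|(1-G)\mu\|_1.
\]
Take the supremum over $W$, and exchange $\hbar$ and $\hbar'$.
\end{proof}

This does not yet give Rieffel's condition at $\hbar=0$, since so far we only know $N^\tau_0(\mu)\ge\|\wh\mu\|_0$.

\subsection{Independence of the representation}

For a $\tau$-continuous system $W$ we define
\[
\|\mu\|_W:=\sup_{F\in E'}\|W(e^{iF}\mu)\|.
\]
The next Lemma is an analogue of Fell's absorption principle. The sum of all characters takes the place of the regular representation, which does not exist in infinite dimensions.

\begin{lemma}\label{lem:absorb}
Let $(E,\tau)$ have the approximation property. Let $W$ be a $\tau$-continuous $\hbar$-system and $U$ a $\tau$-continuous $0$-system. Then $\|\mu\|_{W\otimes U}=\|\mu\|_W$ for all $\mu\in\cR(E)$.
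\end{lemma}

\begin{proof}
We may assume that $\|\mu\|_1=1$ and that $\mu$ is concentrated on a compact set $K$. Let $P$ be a continuous finite rank operator on $E$, let $\varepsilon>0$, and let $R$ be the spectral measure on $(PE)'$ of the restriction of $U$ to $PE$. Split $(PE)'$ into countably many Borel sets of small diameter, and choose a point $\lambda_j$ in each. The corresponding spectral projections $R_j$ commute with $U(E)$ and sum to $1$. With $F_j:=\lambda_j\circ P\in E'$ and sufficiently small diameters,
\begin{equation}\label{eq:cells}
\|(U(Pf)-e^{iF_j(f)})R_j\|\le\varepsilon,\qquad\forall\,f\in K.
\end{equation}

The operator $\int d\mu(f)\,W(f)\otimes U(Pf)$ is block diagonal for the projections $1\otimes R_j$. By \eqref{eq:cells} its norm is at most $\|\mu\|_W+\varepsilon$. As $P$ tends to the identity uniformly on $K$, these operators converge strongly to $(W\otimes U)(\mu)$. Hence $\|(W\otimes U)(\mu)\|\le\|\mu\|_W$.

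Conversely, fix a unit vector $\psi$ and choose $P$ with $\|U(f-Pf)\psi-\psi\|\le\varepsilon$ on $K$. Then
\[
\sum_j\int d|\mu|(f)\,\|(U(f-Pf)-1)R_j\psi\|^2\le\varepsilon^2=\varepsilon^2\sum_j\|R_j\psi\|^2.
\]
So for some $j$ with $R_j\psi\ne0$, the unit vector $\chi=R_j\psi/\|R_j\psi\|$ satisfies $\int d|\mu|(f)\,\|U(f-Pf)\chi-\chi\|\le\varepsilon$. Together with \eqref{eq:cells} this gives $\int d|\mu|\,|Ce^{-iF_j}-1|\le2\varepsilon$ for $C(f)=(\chi|U(f)\chi)$. By \eqref{eq:compress},
\[
\|W(\mu)\|\le\|W(Ce^{-iF_j}\mu)\|+2\varepsilon\le\|\mu\|_{W\otimes U}+2\varepsilon.
\]
Finally apply both inequalities to the measures $e^{iF}\mu$, $F\in E'$.
\end{proof}

\begin{proposition}[Uniqueness of the norm]\label{prop:unique}
Let $(E,\tau)$ have the approximation property, and let $\mu\in\cR(E)$. Then $\|\mu\|_W=N^\tau_\hbar(\mu)$ for every $\tau$-continuous $\hbar$-system $W$. In particular, $N^\tau_0(\mu)=\|\wh\mu\|_0$ and $N^\tau_\hbar(\mu)=N^\eta_\hbar(\mu)$.
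\end{proposition}

\begin{proof}
Let $W_1,W_2$ be $\tau$-continuous $\hbar$-systems. The systems
\[
W_1\otimes(\overline{W_2}\otimes W_2)\qquad\text{and}\qquad W_2\otimes(\overline{W_2}\otimes W_1)
\]
are unitarily equivalent, and the brackets are $0$-systems. Lemma~\ref{lem:absorb} gives $\|\mu\|_{W_1}=\|\mu\|_{W_2}$. The common value is the supremum $N^\tau_\hbar(\mu)$. For the last two assertions take for $W$ the trivial system and the GNS system of $G_\hbar$, respectively.
\end{proof}

\section{Extended Weyl quantization and Rieffel's condition}\label{s5}

\subsection{Strict deformation quantization for all Radon measures}

\begin{theorem}[Strict deformation quantization]\label{thm:main}
Let $\sigma$ be possibly degenerate, and suppose that $\cW(E,\sigma)$ has a $\tau$-continuous state. Then the $\tau$-continuous family $\Pi=\Pi^\eta$ has the following properties.
\begin{enumerate}\itemsep=0pt
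\item[\rm(a)] Each $Q^\Pi_\hbar$ is injective on $\wh\cR$, and $\|Q^\Pi_\hbar(\wh\mu)\|=N^\eta_\hbar(\mu)$ for all $\mu\in\cR(E)$ and $\hbar\in\dR$.
\item[\rm(b)] For every continuous Hilbert semi-norm $s$ dominating $\sigma$, all $\mu\in\cR(E)$ and all $\hbar,\hbar'\in\dR$,
\begin{equation}\label{eq:main}
\bigl|\,\|Q^\Pi_\hbar(\wh\mu)\|-\|Q^\Pi_{\hbar'}(\wh\mu)\|\,\bigr|\le\int_E d|\mu|\,\bigl(1-e^{-|\hbar-\hbar'|s^2/4}\bigr)\le\frac{|\hbar-\hbar'|}4\int_E d|\mu|\,s^2.
\end{equation}
In particular, Rieffel's condition holds for every Radon measure.
\item[\rm(c)] $(Q^\Pi_\hbar)_{\hbar\in\dR}$ is a strict deformation quantization of $\wh\cR^\infty_\varsigma$ for every $\varsigma$ as in Subsection~{\rm\ref{s2.2}}.
\end{enumerate}
The same is true for every family of $\eta$-continuous systems $\Pi_\hbar$, each of which satisfies one of the following conditions:
\begin{enumerate}\itemsep=0pt
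\item[\rm(I)] $\Pi_\hbar$ is partially $E'_\tau$-invariant.
\item[\rm(II)] $(E,\tau)$ is quasi-complete, and $\Pi_\hbar$ is partially $E'_\rho$-invariant for some locally convex $\rho\le\tau$.
\item[\rm(III)] $(E,\tau)$ is quasi-complete, and $\sigma$ is non-degenerate.
\end{enumerate}
If $(E,\tau)$ has the approximation property, then $\tau$-continuity of the $\Pi_\hbar$ suffices.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exist} a semi-norm $s$ as in (b) exists. So $\Pi^\eta$ exists, and it satisfies (I). Consider any of the listed families, and let $\hbar\ne0$. We claim that
\begin{equation}\label{eq:sandwich}
\sup_{F\in D}\|W(e^{iF}\mu)\|\le\|\Pi_\hbar(\mu)\|\le N^\eta_\hbar(\mu)=\sup_{F\in E'}\|W(e^{iF}\mu)\|
\end{equation}
for a system $W$ with the same continuity as $\Pi_\hbar$, and for a subspace $D\subseteq E'$ which separates the points of $E$. The last two relations follow from Proposition~\ref{prop:unique}, applied to $\eta$ or to $\tau$. For the first, in cases (I) and (II) take $W=W_\omega$ from the definition of partial invariance, with $D=E'_\tau$ or $D=E'_\rho$. In case (III) take $W=\Pi_\hbar$ and $D=\{\sigma(g,\cdot)\mid g\in E\}$, and use
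\[
W(g)W(f)W(g)^*=e^{-i\hbar\sigma(g,f)}W(f).
\]

In a quasi-complete space the closed absolutely convex hull of a compact set is compact. By the Mackey--Arens theorem \cite[IV.3]{Schaefer}, the space $E'$ with the topology of compact convergence then has dual $E$, and so $D$ is dense in it. Since $F\mapsto e^{iF}\mu$ is continuous for this topology, the outer terms of \eqref{eq:sandwich} agree in all three cases.

This proves the norm identity in (a) for $\hbar\ne0$. For $\hbar=0$ it is Proposition~\ref{prop:unique} for $\eta$. Injectivity follows from \eqref{eq:inj}. Part (b) is now Proposition~\ref{prop:gauss} for $\eta$, combined with dominated convergence. Part (c) follows by Subsection~\ref{s2.3}.
\end{proof}

For a separable Hilbert space with a compatible complex structure and fixed $\hbar$, the independence of the representation in case (III) is Kanda's result \cite{Kanda}.

\begin{example}[Optimality]
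Let $E$ be a complex Hilbert space, $\sigma=\operatorname{Im}(\cdot|\cdot)$, and $s$ the norm. Let $\mu$ be the standard Gaussian measure on a complex line $\cong\dR^2$. For $\hbar>0$ its Schr\"odinger operator is diagonal in the Hermite basis, by rotation invariance. In terms of the Laguerre polynomials $L_n$ the eigenvalues are
\[
\int_0^\infty dt\,e^{-t}e^{-\hbar t/2}L_n(\hbar t)=\frac{(1-\hbar/2)^n}{(1+\hbar/2)^{n+1}},\qquad n\ge0.
\]
Hence $\|Q^\Pi_\hbar(\wh\mu)\|=(1+\hbar/2)^{-1}=\int d\mu\,G_\hbar$, while $\|\wh\mu\|_0=1$. For $\hbar'=0$ the first inequality in \eqref{eq:main} is thus an equality. Letting $\hbar\to0$ shows that the constant $\frac14$ is optimal.
\end{example}

\subsection{Arbitrary regular families on $\cM(E)$}

Let now $\Pi$ be any family of regular systems. No relation between different values of $\hbar$ is assumed. We take for $\tau$ the finest locally convex topology; by the Hahn--Banach theorem, $\|\wh\mu\|_0$ does not depend on this choice for $\mu\in\cM(E)$. By the last assertion of Theorem~\ref{thm:exist}, the hypothesis of Theorem~\ref{thm:main} is satisfied.

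For a finite dimensional subspace $Z\subseteq\ker_\sigma$, the restriction of $\Pi_\hbar$ to $Z$ is a continuous unitary representation which commutes with $\Pi_\hbar(E)$. We call the support $S_Z(\hbar)\subseteq Z'$ of its spectral measure a \emph{central spectrum}, and we put $S_Z(0):=Z'$. Distances refer to any Euclidean norm on $Z'$.

\begin{theorem}[Characterization of Rieffel's condition]\label{thm:class}
For $\hbar_0\in\dR$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $\hbar\mapsto\|Q^\Pi_\hbar(\wh\mu)\|$ is continuous at $\hbar_0$ for every $\mu\in\cM(E)$.
\item[\rm(b)] For every finite dimensional $Z\subseteq\ker_\sigma$ one has, as $\hbar\to\hbar_0$,
\begin{equation}\label{eq:spec}
\dist(\lambda,S_Z(\hbar))\to0\ \text{ for each }\lambda\in S_Z(\hbar_0),\qquad\sup_{\lambda\in S_Z(\hbar)}\dist(\lambda,S_Z(\hbar_0))\to0.
\end{equation}
\end{enumerate}
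\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is proved in Appendix~\ref{appA}. For the converse we derive a formula for the norm.

Every finite dimensional subspace $V$ lies in one of the form $V_0\oplus Z$, where $\sigma$ is non-degenerate on $V_0$ and $Z\subseteq\ker_\sigma$. Indeed, if the null space of $\sigma|_V$ contains some $f\notin\ker_\sigma$, adjoin to $V$ a vector $g$ with $\sigma(f,g)=1$. This lowers the dimension of the null space, so the process stops.

Let $\mu$ be a compactly supported measure on $V_0\oplus Z$. Such measures are dense in $\cM(E)$. For $\lambda\in Z'$ let $\mu_\lambda$ be the image of $e^{i\lambda(z)}d\mu(v+z)$ in $V_0$. For $\hbar\neq0$ let $n(\hbar,\lambda)$ be the common norm of $\mu_\lambda$ in all regular $\hbar$-systems on $V_0$, and put $n(0,\lambda)=\|\wh{\mu_\lambda}\|_0$. Theorem~\ref{thm:main} for $V_0$, case (III), shows that $n$ is well defined and that
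\begin{equation}\label{eq:nlip}
|n(\hbar,\lambda)-n(\hbar',\lambda')|\le c_\mu\,(|\hbar-\hbar'|+|\lambda-\lambda'|).
\end{equation}
We claim that
\begin{equation}\label{eq:formula}
\|Q^\Pi_\hbar(\wh\mu)\|=\sup\{n(\hbar,\lambda)\mid\lambda\in S_Z(\hbar)\}.
\end{equation}
For $\hbar=0$ this is the definition of $\|\wh\mu\|_0$. For $\hbar\ne0$ split $S_Z(\hbar)$ into countably many Borel sets of diameter at most $\varepsilon$. Keep those with non-zero spectral projection $R_j$, and pick a point $\lambda_j$ in each. Their union is dense in $S_Z(\hbar)$. The range of $R_j$ carries a regular system on $V_0$, and there $\Pi_\hbar(\mu)$ differs from $\Pi_\hbar(\mu_{\lambda_j})$ by $O(\varepsilon)$, uniformly in $j$. So $\|\Pi_\hbar(\mu)\|=\sup_jn(\hbar,\lambda_j)+O(\varepsilon)$, and \eqref{eq:nlip} gives \eqref{eq:formula}.

By \eqref{eq:nlip} and \eqref{eq:formula}, the first limit in \eqref{eq:spec} yields lower semicontinuity at $\hbar_0$, and the second yields upper semicontinuity. Continuity passes to $\|\cdot\|_1$-limits of measures.
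\end{proof}

\begin{corollary}[Injectivity implies Rieffel's condition]\label{cor:inj}
For a family $\Pi$ of regular systems the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $(Q^\Pi_\hbar)_{\hbar\in\dR}$ is a strict deformation quantization of $\wh\cM^\infty_\varsigma$.
\item[\rm(b)] Every $Q^\Pi_\hbar$ is injective on $\wh\cM^\infty_\varsigma$.
\item[\rm(c)] $S_Z(\hbar)=Z'$ for all $\hbar$ and all finite dimensional $Z\subseteq\ker_\sigma$.
\end{enumerate}
In this case the norms do not depend on $\Pi$, and \eqref{eq:main} holds for all $\mu\in\cM(E)$. The conditions are satisfied if each $\Pi_\hbar$ is partially $E'_\rho$-invariant for some locally convex $\rho$.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) holds by definition. If $S_Z(\hbar)\ne Z'$, take a non-zero smooth function with compact support in the complement. It is the Fourier transform of a Schwartz density on $Z$, which is annihilated by $\Pi_\hbar$. Thus (b)$\Rightarrow$(c). In particular $\Pi^\eta$ satisfies (c). By \eqref{eq:formula}, every family satisfying (c) has the same norms on $\cM(E)$ as $\Pi^\eta$. So Theorem~\ref{thm:main} gives (a) and \eqref{eq:main}.

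Under partial invariance, $S_Z(\hbar)$ contains the translates of a non-empty set by all $F|_Z$, $F\in E'_\rho$. These restrictions exhaust $Z'$.
\end{proof}

Each of the two invariance assumptions in \cite[Section~6.3.2]{HRS} makes every $\Pi_\hbar$ partially $E'_\rho$-invariant. So the lower semicontinuity on $\dR$ obtained there for $\mu\in\cM(E)$ is in fact continuity. Well-matching alone does not suffice, even away from $\hbar=0$.

\begin{example}
Let $E=H\oplus\dR z$, where $H$ is a complex Hilbert space with its usual form and $z$ spans $\ker_\sigma$. Let $\Pi_1(f+tz)$ be the tensor product of the Fock operator of $f$ with $\operatorname{diag}(e^{ikt})_{k\in\dZ}$. Let $T_\hbar=\sqrt{|\hbar|}$, composed for $\hbar<0$ with a conjugation of $H$. The family $\Pi_1\circ T_\hbar$ is well-matched, with central spectra $\sqrt{|\hbar|}\,\dZ$. The measure $\delta(0)-\delta(2\pi z)$ has norm $0$ at $\hbar=1$, and norm $2$ whenever $\sqrt{|\hbar|}$ is irrational.
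\end{example}

\subsection{The largest $\tau$-continuous family}

It remains to decide whether $\Pi^\eta$ can always be replaced by $\Pi^\tau$ in Theorem~\ref{thm:main}. By Proposition~\ref{prop:gauss}, this requires $\|U(\mu)\|\le\|\wh\mu\|_0$ for all continuous unitary representations $U$ of the group $E$. That question is related to the approximation of cylindrical measures by Radon measures, studied by Schwartz \cite{Schwartz}. The answer is negative; the proof is given in Appendix~\ref{appB}.

\begin{proposition}[A representation not dominated by the characters]\label{prop:counter}
For every $\varepsilon\in(0,\frac12)$ there are a separable real Banach space $Y$, a strongly continuous unitary representation $U$ of its additive group, and a compactly supported measure $\mu$ on $Y$ such that
\[
\|\mu\|_1\le1,\qquad\|\wh\mu\|_0\le\varepsilon,\qquad\|U(\mu)\|\ge1-\varepsilon.
\]
\end{proposition}

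\begin{theorem}[Rieffel's condition for $\Pi^\tau$]\label{thm:largest}\mbox{}
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Suppose that $\cW(E,\sigma)$ has a $\tau$-continuous state. For every $\mu\in M^\tau(E)$ the function $\hbar\mapsto\|\Pi^\tau_\hbar(\mu)\|$ is continuous on $\dR\setminus\{0\}$ and has the limit $N^\tau_0(\mu)$ at $0$. This limit equals $\|\wh\mu\|_0$ if $\mu$ is Radon and $(E,\tau)$ has the approximation property.
\item[\rm(b)] For every $\varepsilon\in(0,\frac12)$ there are a separable Banach space $(E,\tau)$, a bounded non-degenerate form $\sigma$, and a compactly supported measure $\mu$ with $\|\mu\|_1\le1$, such that $\Pi^\tau$ is well-matched, $E'_\tau$-invariant and injective on $\cR(E)$, but
\[
\lim_{0\ne\hbar\to0}\|\Pi^\tau_\hbar(\mu)\|\ge1-\varepsilon>\varepsilon\ge\|\wh\mu\|_0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Propositions~\ref{prop:gauss} and~\ref{prop:unique}. For (b) take $Y$, $U$, $\mu$ from Proposition~\ref{prop:counter} and a bounded linear injection $j$ of $Y$ into real $\ell^2$. On $E=Y\oplus Y$ the form
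\[
\sigma((f,g),(f',g'))=(jf|jg')-(jg|jf')
\]
is non-degenerate and dominated by $(\|jf\|^2+\|jg\|^2)^{1/2}$. So $\Pi^\tau$ exists, and it is injective by \eqref{eq:inj}. It is $E'_\tau$-invariant, and well-matched by means of $T_\hbar(f,g)=\sqrt{|\hbar|}\,(f,\operatorname{sgn}(\hbar)g)$. Regard $\mu$ as a measure on $Y\oplus\{0\}$. The $0$-system $(f,g)\mapsto U(f)$ shows that $N^\tau_0(\mu)\ge1-\varepsilon$. Now apply (a).
\end{proof}

\begin{summary}
If the Weyl algebra has a continuous state, then the Radon measures with finite moments admit a strict deformation quantization. On Fr\'echet spaces without such a state, no representation of the twisted measure algebra is injective on them. On $\cM(E)$, Rieffel's condition is decided by the central spectra and follows from injectivity. On $\cR(E)$ it does not follow from injectivity, invariance and well-matching together. For a given family on $\cR(E)$, the conditions of Theorem~{\rm\ref{thm:main}} are sufficient; we do not claim that they are necessary.
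\end{summary}

\appendix

\section{Necessity of the spectral condition in Theorem~\ref{thm:class}}\label{appA}

Assume (a), fix $Z$, and write $S(\hbar)=S_Z(\hbar)$. For every finite measure $\nu$ on $Z$ the spectral theorem gives $\|Q^\Pi_\hbar(\wh\nu)\|=\sup_{S(\hbar)}|\wh\nu|$, and this is continuous at $\hbar_0$. For $r>0$ choose a probability measure $\beta$ on $Z$ such that $b:=\wh\beta$ is supported in the open ball of radius $r$ around $0$. Then $|b|\le1=b(0)$.

Suppose the first limit in \eqref{eq:spec} fails. Then there are $r>0$, $\lambda\in S(\hbar_0)$ and $\hbar_k\to\hbar_0$ with $\dist(\lambda,S(\hbar_k))\ge r$. The function $b(\cdot-\lambda)$ has norm $1$ at $\hbar_0$ and norm $0$ at every $\hbar_k$, a contradiction.

Suppose the second limit fails. Then there are $r>0$, $\hbar_k\to\hbar_0$ and $\lambda_k\in S(\hbar_k)$ with $\dist(\lambda_k,S(\hbar_0))\ge r$. If the $\lambda_k$ have an accumulation point $\lambda$, then $b(\cdot-\lambda)$ again gives a contradiction. Otherwise we pass to a subsequence with
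\[
|\lambda_k|\ge2r+2\sum_{j<k}|\lambda_j|.
\]
The finite sums $\lambda_\alpha=\sum_k\alpha_k\lambda_k$ with $\alpha_k\in\{0,\pm1\}$ are then at mutual distance at least $2r$. We use Drury's device of averaging Riesz products \cite{Drury}, and put
\[
d\nu_n(z)=\Bigl(\frac1{2\pi}\int_0^{2\pi}dt\,e^{-it}\prod_{k\le n}\bigl(1+\cos(t-\lambda_k(z))\bigr)\Bigr)\,d\beta(z).
\]
The product is non-negative. Its $\beta$-integral is $1$, because $b(\lambda_\alpha)=0$ for $\alpha\ne0$. Hence $\|\nu_n\|_1\le1$. Expanding the product shows that the $\wh{\nu_n}$ are the partial sums of the locally finite series
\[
\sum_{\alpha:\ \sum_k\alpha_k=1}2^{-\sum_k|\alpha_k|}\;b(\cdot-\lambda_\alpha).
\]
Testing against Schwartz functions shows that this series is the Fourier transform of a weak$*$ accumulation point $\nu$ of the $\nu_n$. Its terms have disjoint supports. Either $\lambda_\alpha$ is one of the $\lambda_k$, or $\sum_k|\alpha_k|\ge3$. Therefore $\wh\nu[\lambda_k]=\frac12$ for all $k$, while $|\wh\nu|\le\frac18$ on $S(\hbar_0)$. This contradicts (a).\hfill$\square$

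\section{Proof of Proposition~\ref{prop:counter}}\label{appB}

The space $Y$ will consist of random variables, and $U(f)$ will be multiplication by $e^{if}$. We construct variables $y_{n,x}$ whose convex combinations are bounded in probability, although they have very large conditional means. These means force a continuous functional which is moderate on most $y_{n,x}$ to be small on average on certain variables of modulus one. The use of rare large values is modelled on Roberts' needle points \cite{Roberts}. Comparing averages on consecutive levels is the pattern of the examples of Enflo \cite{Enflo} and Davie \cite{Davie}. By Proposition~\ref{prop:unique}, $Y$ necessarily lacks the approximation property.

\begin{lemma}\label{lem:code}
For all large $m$ there are vectors $w_x\in\{\pm1\}^m$, indexed by a set $X$ with $2^{\lfloor\sqrt m\rfloor}$ elements, such that:
\begin{enumerate}\itemsep=0pt
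\item[\rm(a)] $|w_x\cdot w_{x'}|\le m^{4/5}$ for $x\ne x'$.
\item[\rm(b)] For every $c\in\dR^m$ one has $|c\cdot w_x|\ge\frac12|c|$ for a proportion of at least $\frac3{16}$ of the $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take a random linear code. Let $k=\lfloor\sqrt m\rfloor$ and $X=\mathbb F_2^k$. Choose $u_1,\dots,u_m\in X$ independently and uniformly, and put $w_x(i)=(-1)^{u_i\cdot x}$. Then $w_x\cdot w_{x'}=\sum_iw_{x+x'}(i)$, which for $x\ne x'$ is a sum of $m$ independent signs. By Hoeffding's inequality, (a) fails with probability at most $2^{k+1}e^{-m^{3/5}/2}$. The probability that some non-empty sum of at most four of the $u_i$ vanishes is at most $m^42^{-k}$. For large $m$ we can avoid both events.

For such a choice and uniformly distributed $x$, the signs $w_x(i)$ are unbiased and four-wise independent. So $c\cdot w_x$ has second moment $|c|^2$ and fourth moment at most $3|c|^4$. The Paley--Zygmund inequality gives (b), since $\frac13(\frac34)^2=\frac3{16}$.
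\end{proof}

\paragraph{The constants.}
Choose first an integer $q$, and then $t>0$, such that
\begin{equation}\label{eq:const1}
(31/32)^q\le\varepsilon,\qquad22\sqrt{2tq}\le\varepsilon.
\end{equation}
Starting from an integer $m_0$, put $m_{n+1}=2^{\lfloor\sqrt{m_n}\rfloor}$ and $J_n=\lfloor m_n^{1/10}\rfloor$. We take $m_0$ so large that $m_n\to\infty$, that Lemma~\ref{lem:code} applies to every $m_n$, and that
\begin{equation}\label{eq:const2}
J_{n+1}\ge128\cdot2^{(J_n+1)/2}\quad\text{for all }n,\qquad\frac{4\pi}{tJ_0}\le\varepsilon.
\end{equation}
This is possible because $\log_2J_{n+1}$ grows like $\sqrt{m_n}/10$. Let $w_{n,x}$, $x\in X_n=\{1,\dots,m_{n+1}\}$, be the vectors of Lemma~\ref{lem:code} for $m=m_n$.

\paragraph{The random variables.}
On a countably generated probability space $(\Omega,\dP)$ take mutually independent variables $e_{0,i}$, $i\le m_0$, and $\xi_{n,x}$, $n\ge0$, $x\in X_n$. The $e_{0,i}$ are unbiased signs. The variable $\xi_{n,x}$ equals $2^j$ with probability $2^{-j}$ for $1\le j\le J_n$, and is $0$ otherwise. It has mean $J_n$ and a standard deviation $v_n$ with $0<v_n\le2^{(J_n+1)/2}$. For all $T>0$,
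\begin{equation}\label{eq:tails}
\dP(\xi_{n,x}>T)\le2/T,\qquad\dE\bigl[\xi_{n,x}^2\,1_{\{\xi_{n,x}\le T\}}\bigr]\le2T.
\end{equation}
Define recursively
\[
r_{n,x}=m_n^{-1/2}\sum_{i\le m_n}w_{n,x}(i)\,e_{n,i},\qquad y_{n,x}=r_{n,x}\,\xi_{n,x},\qquad e_{n+1,x}=r_{n,x}\,\frac{\xi_{n,x}-J_n}{v_n}.
\]
The $\xi_{n,x}$ are independent of the family $(r_{n,x})_x$. By induction, $(e_{n,i})_{i\le m_n}$ is therefore orthonormal in $L^2(\Omega)$ for each $n$. Hence $\dE r_{n,x}^2=1$, and $|\dE\,r_{n,x}r_{n,x'}|\le m_n^{-1/5}\le J_n^{-2}$ for $x\ne x'$. Moreover
\begin{equation}\label{eq:relation}
J_nr_{n,x}=y_{n,x}-v_ne_{n+1,x}.
\end{equation}

We claim that for real coefficients with $\sum_x|g_x|\le1$,
\begin{equation}\label{eq:weak}
\dP\Bigl(\Bigl|\sum_xg_xy_{n,x}\Bigr|>T\Bigr)\le\frac5T,\qquad\forall\,T>0.
\end{equation}
We may assume $T\ge1$ and omit the $x$ with $g_x=0$. Let $\xi'_x$ equal $\xi_{n,x}$ where this is at most $T/|g_x|$, and $0$ elsewhere. By \eqref{eq:tails}, the probability that some $\xi'_x$ differs from $\xi_{n,x}$ is at most $2/T$. By independence, \eqref{eq:tails}, and $0\le\dE\xi'_x\le J_n$,
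\[
\dE\Bigl(\sum_xg_xr_{n,x}\xi'_x\Bigr)^2\le\sum_xg_x^2\,\frac{2T}{|g_x|}+\sum_{x\ne x'}|g_xg_{x'}|\,J_n^2J_n^{-2}\le3T.
\]
Chebyshev's inequality now gives \eqref{eq:weak}. Integrating it and using homogeneity, we get for arbitrary coefficients
\begin{equation}\label{eq:half}
\dE\Bigl|\sum_xg_xy_{n,x}\Bigr|^{1/2}\le5\Bigl(\sum_x|g_x|\Bigr)^{1/2}.
\end{equation}

\paragraph{The space and the representation.}
On the real Banach space $L^2(\Omega)\oplus\ell^1(\bigsqcup_nX_n)$, with the sum norm, consider the linear map
\[
(h,g)\longmapsto h+\sum_{n\ge0}4^{-n}\sum_{x\in X_n}g_{n,x}\,y_{n,x}.
\]
By \eqref{eq:half} it is well defined and continuous into $L^{1/2}(\Omega)$, so its kernel is closed. Let $Y$ be its image with the quotient norm. This is a separable Banach space of random variables, and
\begin{equation}\label{eq:Y}
\|h\|_Y\le\|h\|_{L^2},\qquad\|y_{n,x}\|_Y\le4^n,\qquad\dE|f|^{1/2}\le11\,\|f\|_Y^{1/2}
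\end{equation}
for $h\in L^2(\Omega)$ and $f\in Y$. Convergence in $Y$ implies convergence in probability. So multiplication by $e^{if}$ defines a strongly continuous unitary representation $U$ of $Y$ on complex $L^2(\Omega)$.

\paragraph{The continuous functionals.}
Put $A_n=2\cdot8^n/t$. Call $F\in Y'$ \emph{moderate} if, for every $n$, the proportion of the $x\in X_n$ with $|F(y_{n,x})|\ge A_n$ is at most $\frac1{16}$. Fix a moderate $F$, and let
\[
a_n=\Bigl(\frac1{m_n}\sum_{i\le m_n}F(e_{n,i})^2\Bigr)^{1/2}.
\]
By Lemma~\ref{lem:code}(b), $|F(r_{n,x})|\ge a_n/2$ for a proportion of at least $\frac3{16}$ of the $x$. By Chebyshev's inequality, $|F(e_{n+1,x})|>4a_{n+1}$ for a proportion of at most $\frac1{16}$. So some $x$ satisfies the first inequality, violates the second, and has $|F(y_{n,x})|<A_n$. For this $x$, relation \eqref{eq:relation} gives
\begin{equation}\label{eq:recursion}
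\tfrac12J_na_n\le A_n+4v_na_{n+1}.
\end{equation}

We show by downward induction that $J_na_n\le4A_n$ for all $n$. By \eqref{eq:Y}, $F$ is bounded on $L^2(\Omega)$. Bessel's inequality gives $J_na_n\le\|F\|\,m_n^{-2/5}$, so the assertion holds for all large $n$. If it holds for $n+1$, then \eqref{eq:const2} gives $4v_na_{n+1}\le128\,v_nA_n/J_{n+1}\le A_n$, and \eqref{eq:recursion} gives it for $n$. In particular,
\begin{equation}\label{eq:a0}
a_0\le\frac8{tJ_0}\qquad\text{for every moderate }F,
\end{equation}
however large $\|F\|$ may be.

\paragraph{The measure.}
Let $\nu$ be the distribution in $Y$ of
\[
t\sum_{n\ge0}8^{-n}\theta_n\,y_{n,x_n},
\]
where the $\theta_n\in[-1,1]$ and $x_n\in X_n$ are chosen independently and uniformly. By \eqref{eq:Y} the series converges uniformly. So $\nu$ has compact support in the ball of radius $2t$. With $*$ denoting ordinary convolution, put
\[
\kappa=\frac1{2m_0}\sum_{i\le m_0}\bigl(\delta(0)-\delta(\pi e_{0,i})\bigr),\qquad\mu=\kappa*\nu^{*q}.
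\]
Then $\mu$ has compact support, $\|\mu\|_1\le1$, and $\wh\mu=\wh\kappa\,\wh\nu^{\,q}$.

If $F$ is moderate, then $|\wh\kappa[F]|\le\frac\pi2a_0\le\varepsilon$ by \eqref{eq:a0} and \eqref{eq:const2}. For any $F$ we have, with $\operatorname{sinc}u=\sin u/u$,
\[
\wh\nu[F]=\prod_{n\ge0}\Bigl(\frac1{m_{n+1}}\sum_{x\in X_n}\operatorname{sinc}\bigl(t8^{-n}F(y_{n,x})\bigr)\Bigr).
\]
Since $|\operatorname{sinc}u|\le\frac12$ for $|u|\ge2$, one of the factors has modulus at most $\frac{31}{32}$ if $F$ is not moderate. Then $|\wh\nu[F]|^q\le\varepsilon$ by \eqref{eq:const1}. In both cases $|\wh\mu[F]|\le\varepsilon$.

On the other hand $e^{i\pi e_{0,i}}=-1$ almost surely, so that $U(\kappa)=1$. On the support of $\nu^{*q}$, the inequality $|1-e^{iu}|\le2|u|^{1/2}$ together with \eqref{eq:Y} and \eqref{eq:const1} gives $|1-\dE e^{if}|\le22\sqrt{2tq}\le\varepsilon$. Hence
\[
\|U(\mu)\|\ge|(1|U(\nu^{*q})1)|=\Bigl|\int_Yd\nu^{*q}(f)\,\dE e^{if}\Bigr|\ge1-\varepsilon.
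\]
This completes the proof.\hfill$\square$

\end{document}
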